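\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{unnumdefn}{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\lmod}{\text{-}\mathrm{mod}}

\title[Dynkin unfoldings and $\tau$-tilting finiteness]{Dynkin unfoldings, $\tau$-tilting finiteness and $2$-Calabi--Yau tilted algebras}
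\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Demonet's lattice point conjecture and the second brick-Brauer--Thrall conjecture for all $2$-Calabi--Yau tilted algebras over an algebraically closed field. This includes every finite dimensional Jacobian algebra, with loops, $2$-cycles and degenerate potentials allowed. The proof gives a structure theorem. A $\tau$-tilting finite algebra $\A$ in this class may be wild, but it unfolds to a cluster-tilted algebra of Dynkin type. The $g$-vector fan of $\A$ is a linear section of the fan of the unfolding, and the Cartan matrix of $\A$ is obtained by pushing down that of the unfolding. It follows that the bricks of $\A$ have dimension at most $6\dim\A$. We also show that a $2$-Calabi--Yau tilted algebra with symmetric quiver is always $\tau$-tilting finite.
\end{abstract}

\maketitle

\section{Introduction}

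Throughout, $\K$ is an algebraically closed field and $\A$ is a basic finite dimensional $\K$-algebra with $n$ simple modules. The support $\tau$-tilting pairs of \cite{AIR} give the maximal cones of a simplicial fan in $\mathbb{R}^n$, the $g$-vector fan. The algebra is \emph{$\tau$-tilting finite} when this fan is finite. By \cite{DIJ}, this happens exactly when there are finitely many bricks, that is, modules with endomorphism algebra $\K$.

Gabriel \cite{Ga} showed that representation-finiteness can be tested on a Galois covering. Paquette, Prasad and Wehlau \cite[Theorem B]{PPW} obtained the corresponding statement for $\tau$-tilting finiteness. In the classical theory, one passes to a covering in order to reach a situation governed by Dynkin and Euclidean diagrams, and this is the route to the second Brauer--Thrall theorem. The $\tau$-tilting counterpart of that theorem is a central open problem, which comes in two forms.
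\begin{itemize}
\item \emph{Demonet's conjecture} \cite{De}. Call $\A$ \emph{$E$-finite} if its fan contains every lattice point. Then every $E$-finite algebra is $\tau$-tilting finite.
\item \emph{The second brick-Brauer--Thrall conjecture} \cite{Mo,STV}. A $\tau$-tilting infinite algebra has infinitely many bricks of the same dimension.
\end{itemize}
Mousavand and Paquette \cite{MP} recently proved that the first conjecture implies the second.

The algebras from which $\tau$-tilting theory arose are the \emph{$2$-Calabi--Yau tilted} algebras. These are the endomorphism algebras of cluster-tilting objects in Hom-finite $2$-Calabi--Yau triangulated categories, and they include all finite dimensional Jacobian algebras \cite{Am}. Haerizadeh and Yurikusa \cite{HY} proved Demonet's conjecture for Jacobian algebras of non-degenerate potentials. There the quiver mutates by the rule of Fomin and Zelevinsky, and $\tau$-tilting finite means representation-finite. Both features are lost in general. Local Jacobian algebras, and the contraction algebras of threefold flops \cite{Au}, are $\tau$-tilting finite although they are often wild.

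We prove both conjectures for the whole class. Only one numerical property is needed. Put $\chi(X,Y)=\dim\Hom_\A(X,Y)-\dim\Ext^1_\A(X,Y)$.

\begin{unnumdefn}[see Definition \ref{def:rec}]
The algebra $\A$ is \emph{reciprocal} if $\chi(X,Y)-\chi(Y,X)$ is a bilinear function of the dimension vectors of $X$ and $Y$.
\end{unnumdefn}

By a theorem of Palu \cite[\S3]{Pa}, every $2$-Calabi--Yau tilted algebra is reciprocal.

\begin{thmx}\label{A}
For a reciprocal algebra $\A$, the following are equivalent.
\begin{enumerate}
\item $\A$ is $\tau$-tilting finite.
\item $\A$ has finitely many bricks in each dimension.
\item For each weight $\theta$, there are finitely many $\theta$-stable modules in each dimension.
\item $\A$ is $E$-finite.
\end{enumerate}
\end{thmx}

The new implication is (4)$\Rightarrow$(1). We prove it by replacing the Galois covering with a quiver that does have Dynkin combinatorics. A quiver without loops or $2$-cycles is of \emph{finite type} if it is mutation equivalent to a disjoint union of Dynkin quivers. We then write $\A_Q$ for its cluster-tilted algebra. The Cartan matrix $C_\A$ has the dimension vectors of the indecomposable projectives as its columns.

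\begin{thmx}\label{B}
Let $\A$ be reciprocal and $E$-finite. There are a quiver $Q$ of finite type, with $N$ vertices, and a surjection $\varphi:\Z^N\to\Z^n$, given by a non-negative matrix $\Phi$, with the following properties.
\begin{enumerate}
\item The maximal cones of the fan of $\A$ are the full dimensional preimages, under $\theta\mapsto\theta\circ\varphi$, of the maximal cones of the fan of $\A_Q$.
\item The dimension vector of each brick of $\A$ is the image under $\varphi$ of the dimension vector of a brick of $\A_Q$.
\item $C_\A=\Phi\, C_{\A_Q}\Phi^{T}$.
\end{enumerate}
In particular, $N\le\dim\A$, and every brick of $\A$ has dimension at most $6\dim\A$.
\end{thmx}

For symmetric quivers, no finiteness hypothesis is required.

\begin{thmx}\label{C}
Let $\A$ be reciprocal, and suppose that its quiver has as many arrows $i\to j$ as $j\to i$ for all $i,j$. Then $\A$ is $\tau$-tilting finite. Moreover, there are vectors $d_1,\dots,d_N\in\Z^n_{\ge0}$ such that the fan of $\A$ is cut out by the hyperplanes $d_i^\perp$ and $C_\A=\sum_i d_id_i^T$.
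\end{thmx}

For contraction algebras, the statement about the fan is due to August \cite{Au}. The formula for $C_\A$ is of the same kind as Toda's formula for their dimension \cite{To}; see also Davison \cite{Da}.

The proof has three steps. First, reciprocity gives an exact formula for the semistable subquotients of projective modules. Second, we use this formula to show that the walls of an $E$-finite algebra, suitably weighted, form a consistent scattering diagram with finitely many incoming walls. These walls are the vertices of $Q$. Third, positivity for cluster scattering diagrams forces $Q$ to be of finite type.

Several ideas come from elsewhere. Scattering diagrams were attached to quivers with potential by Bridgeland \cite{Br}, using Hall algebras. Our weights are different, and our construction works in any characteristic. Recovering a diagram from its incoming walls is due to Kontsevich and Soibelman \cite{KS}. Separating those walls by a change of lattice is a device from \cite[Appendix C]{GHKK}. The polygons in Section \ref{sec:rec} are Harder--Narasimhan polytopes in the sense of \cite{BKT}. Reciprocity is essential to the argument, and we do not settle the two conjectures for arbitrary algebras.

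\section{Preliminaries}

\subsection{Stability}

Let $L=\Z^n$ be the lattice of dimension vectors, with basis $e_i=\dv S_i$. Let $L^+$ be the set of non-zero vectors with non-negative entries, and let $|d|$ be the sum of the entries of $d$. A \emph{weight} is a linear map $\theta:L\to\mathbb{R}$. For primitive $d\in L^+$, a weight is \emph{generic in $d^\perp$} if its kernel is $\Z d$.

A module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(X')\le0$ for all submodules $X'$. These modules form an exact abelian subcategory $\W_\theta$ closed under extensions. Its simple objects are the \emph{$\theta$-stable} modules.

Among the submodules of any module $X$ on which $\theta$ is maximal, there is a smallest one, $t_\theta X$, and a largest one, $\bar t_\theta X$. Both are functorial in $X$, and $\bar t_\theta X/t_\theta X$ lies in $\W_\theta$. All non-zero quotients of $t_\theta X$ have $\theta>0$, and all quotients of $\bar t_\theta X$ have $\theta\ge0$. All submodules of $X/t_\theta X$ have $\theta\le0$, and all non-zero submodules of $X/\bar t_\theta X$ have $\theta<0$.

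For $D\geq1$, the hyperplanes $d^\perp$ with $d\in L^+$ and $|d|\le D$ divide the space of weights into finitely many relatively open rational cones. We call these the \emph{$D$-cells}. Stability of a module of dimension at most $D$ is constant on each $D$-cell. Suppose that $\theta$ lies in the closure of the $D$-cell of $\eta$. Then such a module is $\eta$-stable if and only if it lies in $\W_\theta$ and is $\eta$-stable as an object of $\W_\theta$. Indeed, a submodule with $\theta<0$ also has $\eta<0$.

\subsection{The $g$-vector fan}

A projective module $P$ defines the weight $[P]=\dim\Hom(P,-)$. The $g$-vector of a $\tau$-rigid pair $(M,P)$ is $[P^0]-[P^{1}]-[P]$, where $P^1\to P^0$ is a minimal projective presentation of $M$. The $g$-vectors of the indecomposable summands of a pair span a cone, and these cones form the fan of $\A$. A \emph{wall} is a cone of codimension one.

\begin{thm}[see \cite{AIR,DIJ,Ja,BST,Tr}]\label{tau}
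\leavevmode
\begin{enumerate}
\item If $\theta$ lies in the relative interior of a cone of dimension $r$, then $\W_\theta$ is equivalent to the module category of a finite dimensional algebra with $n-r$ simple modules. The dimension vectors of the $\theta$-stable modules are orthogonal to the cone and extend to a basis of $L$.
\item $\A$ is $\tau$-tilting finite if and only if it has finitely many bricks. In this case the fan is complete, and each brick is stable on the relative interior of some wall.
\end{enumerate}
\end{thm}

If all walls lie in finitely many hyperplanes, then $\A$ is $\tau$-tilting finite, because each maximal cone is cut out by some of these hyperplanes.

\subsection{The wall-crossing group}\label{group}

Let $b$ be a skew-symmetric integral form on $L$. Consider the Lie algebra $\prod_{d\in L^+}\mathbb{Q}y^d$ with bracket $[y^d,y^e]=b(d,e)y^{d+e}$. Let $\G$ be the corresponding pro-nilpotent group, and let $\G_{>D}$ be the normal subgroup of elements supported in degrees $|d|>D$. Put
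\[
\Psi_d=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}\,y^{jd}.
\]
These elements satisfy the pentagon identity
\begin{equation}\label{pent}
\Psi_e\Psi_d=\Psi_d\Psi_{d+e}\Psi_e\qquad\text{if }b(e,d)=1 .
\end{equation}
Given a weight $\theta$, each $\gamma\in\G$ factors uniquely as $\gamma=\gamma^\theta_+\gamma^\theta_0\gamma^\theta_-$. The three factors are supported on the vectors with $\theta>0$, $\theta=0$ and $\theta<0$, respectively.

Let $d\in L^+$ be primitive, and let $\theta$ be one of the two weights
\[
\theta_d^+=b(-,d),\qquad \theta_d^-=b(d,-).
\]
If $\theta(e)=\theta(e')=0$ and $e+e'\in\Z d$, then $b(e,e')=0$. So the projection $p_d$ onto the terms $y^{jd}$ is a homomorphism on the subgroup supported on $\ker\theta$. We define rational numbers $\Omega^\pm_\gamma(jd)$ by
\[
p_d\big(\gamma_0^{\theta_d^\pm}\big)=\prod_{j\ge1}\Psi_{jd}^{\,\Omega_\gamma^\pm(jd)} .
\]

\begin{lem}\label{omega}
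\leavevmode
\begin{enumerate}
\item Let $\eta$ be generic in $d^\perp$, and suppose that the closure of its $D$-cell contains $\theta_d^\pm$. Then $\gamma_0^\eta\equiv\prod_j\Psi_{jd}^{\Omega^\pm_\gamma(jd)}$ modulo $\G_{>D}$.
\item The function $\Omega^+_\gamma$ determines $\gamma$.
\item Let $\varphi:L'\to L$ be linear with $\varphi(L'^+)\subseteq L^+$, and give $L'$ the pulled back form. The homomorphism $\varphi_*:y^\delta\mapsto y^{\varphi(\delta)}$ satisfies
\[
(\varphi_*\gamma)^\theta_0=\varphi_*(\gamma_0^{\theta\circ\varphi})\qquad\text{and}\qquad
\Omega^\pm_{\varphi_*\gamma}(e)=\sum_{\delta\in L'^+,\ \varphi(\delta)=e}\Omega^\pm_\gamma(\delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\theta=\theta_d^\pm$ and $h=\gamma_0^\theta$. In degrees at most $D$, a vector on which $\theta$ is non-zero has the same sign for $\theta$ and for $\eta$. Hence $\gamma_0^\eta\equiv h_0^\eta$. Since $p_d$ kills $h^\eta_+$ and $h^\eta_-$, we have $h_0^\eta=p_d(h)$.

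(2) Suppose that $\gamma$ and $\gamma'$ first differ in degree $m$. Modulo $\G_{>m}$ we have $\gamma'=\gamma\exp z$, with $z$ central of degree $m$. For $|e|=m$, the coefficient of $y^e$ in $z$ is then $\Omega^+_{\gamma'}(e)-\Omega^+_\gamma(e)$.

(3) The first formula follows from uniqueness of the factorization. Let $\delta\in L'^+$ be primitive with $\varphi(\delta)\in\Z d$. Then $\theta_\delta^\pm$ is a positive multiple of $\theta_d^\pm\circ\varphi$. The map $p_d\varphi_*$ is the product of the maps $\varphi_*p_\delta$ over all such $\delta$, and $\varphi_*\Psi_\delta=\Psi_{\varphi(\delta)}$. This gives the second formula.
\end{proof}

We recall how elements of $\G$ arise from walls; see \cite[\S1.2]{GHKK}. To each $D$-cell of codimension one, contained in $d^\perp$ say, attach an element of $\G/\G_{>D}$ supported on the multiples of $d$. Along a general path we multiply the attached elements, with the first crossing on the right. We use the exponent $+1$ when the value on $d$ decreases, and $-1$ otherwise.

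Suppose that the product around every cell of codimension two is trivial. Then all paths from the positive to the negative orthant give the same element $\gamma$. For any weight $\theta$, we may follow a small perturbation of the line through $\theta$ in the direction $-(1,\dots,1)$. This shows that $\gamma^\theta_0$ is the product of the elements crossed near $\theta$.

\subsection{Cluster scattering diagrams}

Let $Q$ be a finite quiver without loops or $2$-cycles, and put
\[
b_Q(e_j,e_i)=\#\{i\to j\}-\#\{j\to i\}.
\]
The cluster scattering diagram of $Q$ corresponds to the element $\gamma_Q$ for which $\Omega^+$ equals $1$ on the basis vectors and $0$ elsewhere \cite[Theorems 1.12, 1.17 and 1.21]{GHKK}. For $\theta$ generic in $d^\perp$, write $(\gamma_Q)^\theta_0=\prod_j\Psi_{jd}^{c_j}$. In the language of \cite{GHKK}, applied with principal coefficients, the wall function at $\theta$ is $\prod_j(1+y^{jd})^{jc_j}$. We use the following results.

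\begin{thm}\label{ghkk}
\leavevmode
\begin{enumerate}
\item All the exponents $c_j$ are non-negative \cite[Theorem 1.13]{GHKK}.
\item Away from $e_k^\perp$, the diagram of the mutation $\mu_kQ$ is the image of the diagram of $Q$ under a piecewise linear map. On each closed half-space bounded by $e_k^\perp$, this map is induced by an isometry of the lattices, and it preserves the exponents $c_j$ \cite[Theorem 1.24]{GHKK}.
\item If $Q$ has two vertices and at least two arrows, the wall function at $\theta^-_{e_1+e_2}$ is not a polynomial; see \cite[Example 1.15]{GHKK} and \cite{Re}.
\item If no quiver mutation equivalent to $Q$ has a multiple arrow, then $Q$ is of finite type \cite[Theorem 1.8]{FZ}.
\item If $Q$ is of finite type, its diagram consists of the walls of the fan of $\A_Q$. Each wall carries $\Psi_c$, where $c$ is the dimension vector of its stable module, and this module has no self-extensions; see \cite[Theorem 2.13]{GHKK} and \cite{BMRRT,Qi}.
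\end{enumerate}
\end{thm}

\begin{lem}\label{criterion}
If $\Omega^-_{\gamma_Q}$ vanishes on all non-primitive vectors, then $Q$ is of finite type.
\end{lem}

\begin{proof}
Call $Q$ \emph{bad} if $\Omega^-_{\gamma_Q}(j\delta)\ne0$ for some primitive $\delta$ and some $j\ge2$. Killing every $y^d$ with $d$ not supported on a given full subquiver is a homomorphism. It is compatible with the factorizations, so it preserves the numbers $\Omega^\pm$ of the remaining vectors. Hence $\delta$ cannot be a basis vector. Also, by Theorem \ref{ghkk}(3), a quiver with a multiple arrow is bad.

Suppose that $Q$ is bad, and let $k$ be a vertex. Choose $\eta$ generic in $\delta^\perp$ and very close to $\theta_\delta^-$. Both weights lie in one closed half-space bounded by $e_k^\perp$. The isometry of Theorem \ref{ghkk}(2) for this half-space sends $\delta$ to a primitive vector $\delta'$. It sends $\theta^-_\delta$ to $\theta^-_{\delta'}$, and $\eta$ to a nearby weight generic in $\delta'^\perp$. By Lemma \ref{omega}(1), the quiver $\mu_kQ$ is bad.

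So if $Q$ is not bad, no quiver in its mutation class has a multiple arrow. Now apply Theorem \ref{ghkk}(4).
\end{proof}

\subsection{Conventions}

Modules are finite dimensional left modules, counted up to isomorphism. We write $\hom$ and $\ext^1$ for dimensions, and $[x]_+=\max(x,0)$. Inside a weight or a bilinear form, a module stands for its dimension vector.

For a brick $S$, let $\Filt(S)$ be the category of modules filtered by copies of $S$. Suppose that $\Filt(S)$ is equivalent to $R\lmod$ for a finite dimensional local algebra $R$. We then call $w(S)=\dim R$ the \emph{width} of $S$. The indecomposable projective object $P_S$ of $\Filt(S)$ has dimension vector $w(S)\,\dv S$.

\section{Reciprocal algebras}\label{sec:rec}

\begin{defn}\label{def:rec}
The algebra $\A$ is \emph{reciprocal} if there is a bilinear form $b$ on $L$ with
\[
\chi(X,Y)-\chi(Y,X)=b(X,Y)\qquad\text{for all }X,Y\in\A\lmod .
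\]
\end{defn}

Necessarily $b(e_j,e_i)=\ext^1(S_i,S_j)-\ext^1(S_j,S_i)$. The opposite algebra is reciprocal with form $-b$. If $\A'\lmod$ is equivalent to an exact abelian subcategory of $\A\lmod$ closed under extensions, then $\A'$ is reciprocal with the restricted form. From now on, $\A$ is assumed to be reciprocal.

\begin{lem}\label{coker}
Let $0\to Y\to N\to Z\to0$ be exact, and let $W$ be a module. Then the maps
\[
\Ext^1(N,W)\to\Ext^1(Y,W)\qquad\text{and}\qquad\Ext^1(W,N)\to\Ext^1(W,Z)
\]
have cokernels of the same dimension.
\end{lem}

\begin{proof}
By the long exact sequences, the two dimensions are
\[
\chi(N,W)-\chi(Y,W)-\chi(Z,W)\qquad\text{and}\qquad\chi(W,N)-\chi(W,Y)-\chi(W,Z).
\]
Their difference is $b(N,W)-b(Y,W)-b(Z,W)=0$.
\end{proof}

The next formula is the main use of reciprocity.

\begin{prop}\label{edge}
Suppose that $\W_\theta=\Filt(S)$ for a brick $S$ of finite width. Let $X$ be projective, and put $N=X/t_\theta X$. Then
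\[
\bar t_\theta X/t_\theta X\cong P_S^{\,m},\qquad\text{where }m=\big[\hom(X,S)+b(S,N)\big]_+ .
\]
\end{prop}

\begin{proof}
Put $Y=\bar t_\theta X/t_\theta X$ and $Z=N/Y$. There are no non-zero maps from $t_\theta X$ to $S$ or to $Z$, and none from $\bar t_\theta X$ to $Z$. Since $X$ is projective, we get
\[
\Ext^1(N,S)=\Ext^1(N,Z)=\Ext^1(Z,Z)=0,\qquad \hom(N,S)=\hom(X,S).
\]
Note also that $\Hom(\Filt(S),Z)=0$.

If $Y=0$, then $\Hom(S,N)=0$. Hence $\hom(X,S)+b(S,N)=-\ext^1(S,N)\le0$, as required.

Suppose that $Y\ne0$. Lemma \ref{coker} with $W=Z$ gives $\Ext^1(Y,Z)=0$. There is a surjection $Y\to S$ with kernel in $\Filt(S)$. It induces an injection $\Ext^1(S,Z)\to\Ext^1(Y,Z)$, so $\Ext^1(S,Z)=0$. Lemma \ref{coker} with $W=S$ now gives $\Ext^1(Y,S)=0$. Therefore $Y\cong P_S^m$ with $m=\hom(Y,S)$.

Finally, apply $\Hom(-,S)$ to $0\to Y\to N\to Z\to 0$. This yields $m=\hom(N,S)-\chi(Z,S)$. As $\chi(S,Z)=0$, we have $-\chi(Z,S)=b(S,Z)=b(S,N)$.
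\end{proof}

We now isolate the consequence of $E$-finiteness that we need.

\begin{defn}
We call $\A$ \emph{discrete} if the following holds for every integral weight $\theta$. The category $\W_\theta$ is equivalent to the module category of a finite dimensional algebra, and the dimension vectors of the distinct $\theta$-stable modules form part of a basis of $L$.
\end{defn}

By Theorem \ref{tau}(1), every $E$-finite algebra is discrete. The opposite of a discrete algebra is discrete.

\begin{lem}\label{inherit}
Let $\A$ be discrete and let $\theta$ be integral. The modules filtered by a given set of $\theta$-stable modules form a category $\W\simeq\A'\lmod$, where $\A'$ is finite dimensional, reciprocal and discrete.
\end{lem}

\begin{proof}
The category $\W$ is a Serre subcategory of $\W_\theta$, so only discreteness needs proof. An integral weight on $\W$ extends to an integral weight $\eta$ on $L$. Any finitely many $\eta$-stable objects of $\W$ are $(r\theta+\eta)$-stable $\A$-modules for large integers $r$. Their dimension vectors therefore form part of a basis of $L$, and hence of the Grothendieck group of $\W$. In particular, there are only finitely many $\eta$-stable objects. For large $r$, the category they generate is a Serre subcategory of $\W_{r\theta+\eta}$, so it is the module category of a finite dimensional algebra.
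\end{proof}

Let $\A$ be discrete, and let $\theta$ be generic in $d^\perp$. Any finitely many $\theta$-stable modules are stable for a common integral weight in $d^\perp$. So there is at most one $\theta$-stable module $S$. If it exists, it has dimension vector $d$ and finite width, and we put $w(\theta)=w(S)$. Otherwise we put $w(\theta)=0$.

\begin{prop}\label{rank2}
Let $\A$ be discrete with two simple modules. Attach $\Psi_d^{w(\theta)}$ to each ray $\mathbb{R}_{>0}\theta$ of each line $d^\perp$, for $d\in L^+$ primitive. Then the two arcs from the positive to the negative quadrant give the same product in $\G$.
\end{prop}

\begin{proof}
\emph{Case $b=0$.} The group $\G$ is abelian, so it is enough to show that $w(\theta)=w(-\theta)$.

Let $\Pi$ be the convex hull of the dimension vectors of the quotients of the left module $\A$. The face of $\Pi$ on which $\theta$ is minimal is the segment from $\dv\A/\bar t_\theta\A$ to $\dv\A/t_\theta\A$. For non-zero $\theta\in d^\perp$, Proposition \ref{edge} shows that this segment is the vector $w(\theta)\,|d|\,d$.

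Each vertex of $\Pi$ has the form $\dv N$ with $N=\A/t_\eta\A$. Here $t_\eta\A$ is a two-sided ideal, by functoriality. Let $\varepsilon_1,\varepsilon_2$ be the primitive idempotents, and consider the matrix $(\dim\varepsilon_jN\varepsilon_i)$. It is zero when $\eta$ lies in the positive quadrant. Apply Proposition \ref{edge} to each $\A\varepsilon_i$. It shows that the matrix changes by $\pm w(\theta)\,dd^T$ when $\eta$ crosses a ray $\mathbb{R}_{>0}\theta\subset d^\perp$. Hence the matrix is always symmetric, and $N$ has the same dimension vector as a left and as a right module.

It follows that $\Pi$ is contained in the corresponding polygon $\Pi^{\rm op}$ of $\A^{\rm op}$. By symmetry, $\Pi=\Pi^{\rm op}$. The $\theta$-stable $\A^{\rm op}$-modules are the duals of the $(-\theta)$-stable $\A$-modules, and they have the same widths. Comparing the faces of $\Pi$ and $\Pi^{\rm op}$ gives $w(\theta)=w(-\theta)$.

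\emph{Case $b\neq0$.} We use repeatedly that two distinct $\theta$-stable modules cannot have the same dimension vector. Applied to modules of length two, this gives $\ext^1(S_1,S_2)\le1$ and $\ext^1(S_2,S_1)\le1$. After renumbering, these two numbers are $1$ and $0$, so $b(e_2,e_1)=1$.

Thus $\A$ is a triangular matrix algebra. Its diagonal entries are local algebras $R_i$ of dimension $w_i=w(S_i)$, and its third entry is a cyclic $R_2$-$R_1$-bimodule $M$. Apply Proposition \ref{edge} to $X=\A\varepsilon_1$, with $\theta(e_2)=0>\theta(e_1)$. Then $t_\theta X=0$, $\bar t_\theta X=M$ and $m=w_1$. So $\dim M=w_1w_2$, which forces $M\cong R_2\otimes_\K R_1$. An $\A$-module is therefore an $R_1$-module $X_1$, an $R_2$-module $X_2$, and an arbitrary linear map $X_1\to X_2$.

Suppose that $w_1,w_2\ge2$. Then both $R_i$ surject onto $\K[x]/(x^2)$. Take the identity map of $\K^2$, and let the two copies of $x$ act by $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&\lambda\\0&0\end{smallmatrix}\right)$. For $\lambda\ne0$ these are distinct stable modules for the weight $(1,-1)$, a contradiction. Passing to $\A^{\rm op}$ negates $b$ and reverses all products, so we may assume that $w_1=1$. Put $R=R_2$ and $w=w_2$.

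The modules $\K\to R/I$, with $I$ an ideal of codimension two, are stable for the weight $(2,-1)$. So there is at most one such ideal, and $R\cong\K[x]/(x^w)$.

There are no stable modules when $\theta(e_1)<0<\theta(e_2)$. When $\theta(e_1)>0>\theta(e_2)$, a stable module is generated by $V=X_1$. Hence $X_2=(R\otimes V)/U$ for an $R$-submodule $U$. Morphisms between such modules are the linear maps $V\to V'$ carrying $U$ into $U'$.

Suppose that $w\ge3$. Let $V$ have basis $a,a'$, and let $U=R(a+pa')$, where $p\in R$ has a non-zero linear coefficient. For each line $V'\subset V$, the space $U\cap(R\otimes V')$ has dimension at most one. So this module, of dimension vector $(2,w)$, is stable. These submodules $U$ depend on $w$ parameters, while the orbits of $\GL(V)$ have dimension at most $3$. Therefore $w\le3$ in all cases.

Now consider any stable module $(V,U)$. Put $v=\dim V$ and $u_j=\dim x^{j-1}U/x^jU$. The submodules of $R\otimes V$ isomorphic to $U$ form a variety of dimension
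\[
\dim\Hom_R(U,R\otimes V)-\dim\End_R(U)=\sum_{j=1}^wu_j(v-u_j)\le \frac{wv^2}{4}.
\]
This variety contains the $\GL(V)$-orbit of $U$, which has dimension $v^2-1$. Hence either $v=1$, or $w=3$, $v=2$ and $U\cong R$. So the stable modules have dimension vectors $(1,j)$ for $1\le j\le w$, together with $(2,3)$ when $w=3$. All of these occur. Their widths are as follows.
\begin{itemize}
\item For $(1,w)$, the module is projective, so its width is $1$.
\item For $(1,1)$, the category $\Filt(S)$ consists of the modules with $X_1\to X_2$ bijective. It is equivalent to $R\lmod$, so the width is $w$.
\item For $(1,2)$ with $w=3$, the category $\Filt(S)$ consists of the pairs $(V,U)$ for which the coefficient of $x^2$ gives a bijection $U\to V$. Since $R\otimes V\cong\Hom_\K(R,V)$, the functor $(V,U)\mapsto U$ is an equivalence with $R\lmod$. The width is $3$.
\item For $(2,3)$, the space $\Ext^1(S,S)$ is the cokernel of $\End(V)\to\Hom_R(U,X_2)$. The two spaces have dimensions $4$ and $3$, and the kernel is $\K$. So the width is $1$.
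\end{itemize}
Writing $\Psi_{ij}$ for $\Psi_{(i,j)}$, we are left with the identities
\begin{align*}
\Psi_{01}\Psi_{10}&=\Psi_{10}\Psi_{11}\Psi_{01},\\
\Psi_{01}^2\Psi_{10}&=\Psi_{10}\Psi_{11}^2\Psi_{12}\Psi_{01}^2,\\
\Psi_{01}^3\Psi_{10}&=\Psi_{10}\Psi_{11}^3\Psi_{23}\Psi_{12}^3\Psi_{13}\Psi_{01}^3 .
\end{align*}
The first is \eqref{pent}. Each of the others follows from the preceding one by multiplying on the left by $\Psi_{01}$ and applying \eqref{pent} to adjacent factors.
\end{proof}

\section{Unfolding via the wall-crossing group}

In this section $\A$ is reciprocal and discrete.

\begin{prop}\label{element}
There is an element $\gamma_\A\in\G$ with $(\gamma_\A)_0^\theta=\Psi_d^{w(\theta)}$ for every primitive $d\in L^+$ and every $\theta$ generic in $d^\perp$.
\end{prop}

\begin{proof}
Fix $D$. On a $D$-cell of codimension one in $d^\perp$, the number $w(\theta)$ is the same for all generic $\theta$. Attach $\Psi_d^{w(\theta)}$ to this cell.

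Let $\theta$ be an integral weight in a $D$-cell of codimension two. The $\theta$-stable modules of dimension at most $D$ have linearly independent dimension vectors, orthogonal to the cell. So there are at most two of them. Let $\W\simeq\A'\lmod$ be the category of modules filtered by them. On the adjacent cells, the stable modules of dimension at most $D$ are precisely the stable objects of $\W$ of that dimension.

If $\W=0$, the product around the cell is trivial. If $\W$ has one simple object, a loop around the cell meets the same element twice, with opposite exponents. If $\W$ has two simple objects, the product is trivial by Lemma \ref{inherit} and Proposition \ref{rank2}.

By Section \ref{group}, we obtain an element of $\G/\G_{>D}$ with the required property. These elements are compatible as $D$ grows.
\end{proof}

\begin{prop}\label{finite}
The functions $\Omega^\pm_{\gamma_\A}$ take values in $\Z_{\ge0}$ and vanish on non-primitive vectors. Moreover,
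\[
\Omega^+_{\gamma_\A}(d)\,|d|^2\le\dim\A\qquad\text{for all }d\in L^+.
\]
In particular, $\Omega^+_{\gamma_\A}$ has finite support.
\end{prop}

\begin{proof}
The first sentence follows from Proposition \ref{element} and Lemma \ref{omega}(1).

Let $d$ be primitive with $\Omega^+_{\gamma_\A}(d)\ne0$, and take $D\ge\max(|d|,\dim\A)$. Choose $\eta$ generic in $d^\perp$, in a $D$-cell whose closure contains $\theta_d^+$. There is an $\eta$-stable module $S$, and $w(S)=\Omega^+_{\gamma_\A}(d)$.

The module $N=\A/t_\eta\A$ satisfies $\eta(N)\le0$ and $\dim N\le D$. Hence $\theta_d^+(N)\le0$, which says that $b(S,N)\ge0$. By Proposition \ref{edge}, $\A$ has a subquotient $P_S^m$ with $m\ge\hom(\A,S)=|d|$. This subquotient has dimension at least $w(S)|d|^2$.
\end{proof}

\begin{defn}
Let $d_1,\dots,d_N$ be the list in which each $d\in L^+$ occurs $\Omega^+_{\gamma_\A}(d)$ times. The \emph{unfolding} of $\A$ is the quiver $Q$ with vertices $1,\dots,N$ and with $[b(d_j,d_i)]_+$ arrows $i\to j$. We let $\varphi:\Z^N\to L$ send the $i$-th basis vector to $d_i$.
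\end{defn}

Each simple module $S_i$ is stable on all of $e_i^\perp$. So $e_i$ occurs in the list, and $\varphi$ is surjective. By construction, $b_Q$ is the pull-back of $b$.

\begin{thm}\label{dynkin}
We have $\gamma_\A=\varphi_*\gamma_Q$, and the quiver $Q$ is of finite type.
\end{thm}

\begin{proof}
By Lemma \ref{omega}(3), the elements $\gamma_\A$ and $\varphi_*\gamma_Q$ have the same function $\Omega^+$. They are therefore equal, by Lemma \ref{omega}(2).

Let $\delta\in\Z^N_{\geq 0}$ be non-zero and non-primitive. Then $e=\varphi(\delta)$ is non-primitive as well. Proposition \ref{finite} and Lemma \ref{omega}(3) give
\[
0=\Omega^-_{\gamma_\A}(e)=\sum_{\varphi(\delta')=e}\Omega^-_{\gamma_Q}(\delta').
\]
Every term is non-negative, by Theorem \ref{ghkk}(1) and Lemma \ref{omega}(1). Hence $\Omega^-_{\gamma_Q}(\delta)=0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{cor}\label{walls}
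Let $\theta$ be generic in $d^\perp$. A short general segment near $\theta\circ\varphi$, in the direction $-(1,\dots,1)$, crosses exactly $w(\theta)$ walls of $\A_Q$. The dimension vector $c$ of the stable module on each of them satisfies $\varphi(c)=d$. In particular, $\A$ is $\tau$-tilting finite.
\end{cor}

\begin{proof}
Let $c_1,\dots,c_s$ be the dimension vectors on the walls that are crossed. These walls contain $\theta\circ\varphi$, so each $\varphi(c_i)$ is a positive multiple of $d$. By Theorems \ref{dynkin} and \ref{ghkk}(5) and Lemma \ref{omega}(3),
\[
\Psi_d^{w(\theta)}=\prod_{i=1}^s\Psi_{\varphi(c_i)} .
\]
The elements $\Psi_{jd}$, for $j\ge1$, commute and are independent. So $s=w(\theta)$, and $\varphi(c_i)=d$ for all $i$.

At a generic point of a wall of $\A$ we have $w(\theta)>0$, by Theorem \ref{tau}(1). Hence every wall of $\A$ lies in a hyperplane $\varphi(c)^\perp$, where $c$ is the dimension vector of a brick of $\A_Q$. There are finitely many such hyperplanes.
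\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{tau}(2) gives (1)$\Rightarrow$(2). Stable modules are bricks, so (2)$\Rightarrow$(3). The main theorem of \cite{MP} states that an algebra which is not $E$-finite has, for some $\theta$, infinitely many $\theta$-stable modules of the same dimension. This is (3)$\Rightarrow$(4). Finally, an $E$-finite algebra is discrete, so (4)$\Rightarrow$(1) is Corollary \ref{walls}.
\end{proof}

\section{Some remarks on Cartan matrices and Galois coverings}

We first complete the description of the finite case.

\begin{proof}[Proof of Theorem \ref{B}]
Let $Q$ be the unfolding of $\A$, and let $\Phi$ be the matrix with columns $d_1,\dots,d_N$. Consider the finite arrangement of the hyperplanes $\varphi(c)^\perp$, where $c$ runs over the dimension vectors of the bricks of $\A_Q$.

Take two adjacent regions of this arrangement, and let $\theta$ be generic in their common facet. They lie in the same maximal cone of $\A$ if and only if $w(\theta)=0$. By Corollary \ref{walls}, this holds if and only if they map into the same maximal cone of $\A_Q$. Since all the cones involved are convex, (1) follows. Statement (2) follows from Corollary \ref{walls} and Theorem \ref{tau}(2).

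For (3), let $X$ be the $j$-th indecomposable projective $\A$-module. Let $P_1',\dots,P_N'$ be the indecomposable projective $\A_Q$-modules, and put $X'=\bigoplus_i(P_i')^{(d_i)_j}$. Then $\hom(X',Y)=\varphi(\dv Y)_j$ for every $\A_Q$-module $Y$. For $\theta$ outside the arrangement, set
\[
\nu(\theta)=\dv X/t_\theta X,\qquad \nu'(\theta)=\dv X'/t_{\theta\circ\varphi}X'.
\]
Move $\theta$ along a general segment from the positive to the negative orthant. We claim that $\varphi(\nu')=\nu$ along the way. At the start, both vectors are zero.

Suppose that the segment crosses a hyperplane $d^\perp$ at a point with $w(\theta)=w$. By Proposition \ref{edge}, $\nu$ increases by $wmd$, where $m=[\,\dim\Hom(X,S)+b(d,\nu)\,]_+$ and $S$ is the stable module, if there is one. The value of $b(d,\nu)$ is the same on both sides of the hyperplane.

A small perturbation of the image segment crosses $w$ walls of $\A_Q$. Each has a stable module of width one, whose dimension vector $c$ satisfies $\varphi(c)=d$. Proposition \ref{edge}, applied to the reciprocal algebra $\A_Q$, shows that each crossing increases $\nu'$ by $mc$, with the same $m$. This proves the claim. At the end of the segment it reads $\dv X=\varphi(\dv X')$, which is the $j$-th column of (3).

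Adding all the entries in (3) gives
\[
\dim\A\ \ge\ \sum_i|d_i|^2\ \ge\ N .
\]
The entries of the dimension vector of an indecomposable $\A_Q$-module are dimensions of morphism spaces between indecomposable objects of a Dynkin cluster category. Applying a power of the Auslander--Reiten translation, we may assume that the source is a projective module over the path algebra. So each non-zero entry is a coefficient of a positive root, and is at most $6$. By (2), a brick of $\A$ has dimension at most $6\sum_i|d_i|\le6\dim\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The hypothesis says that $b=0$. Let $\theta$ lie in the relative interior of a wall, with stable module $S$. By Theorem \ref{tau}(1), Proposition \ref{edge} applies, and it gives a subquotient $P_S^{\dim S}$ of $\A$. Hence $(\dim S)^2\le\dim\A$. The walls therefore lie in finitely many hyperplanes, and $\A$ is $\tau$-tilting finite.

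The unfolding has no arrows. So $\A_Q$ is semisimple, its fan is cut out by the coordinate hyperplanes, and its Cartan matrix is the identity. Now apply Theorem \ref{B}.
\end{proof}

Theorem \ref{B} leaves only finitely many choices for $(Q,\varphi)$ once $\dim\A$ is fixed. This has the following consequence.

\begin{cor}
Only finitely many fans occur among the $\tau$-tilting finite reciprocal algebras of a given dimension.
\end{cor}

We return to coverings. Let $\mathcal{B}\to\A$ be a Galois covering of bound quivers with torsion-free group $G$, where $\A$ is connected. Following \cite{PPW}, a module $M$ is \emph{$(G,\tau_{\mathcal B})$-rigid} if $\Hom(M,\tau_{\mathcal B}M^g)=0$ for all $g\in G$. The category $\mathcal B$ is \emph{locally $(G,\tau_{\mathcal B})$-tilting finite} if each vertex supports only finitely many indecomposable modules of this kind.

\begin{cor}
Suppose that $\A$ is reciprocal. Then the following are equivalent.
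\begin{enumerate}
\item $\mathcal B$ is locally $(G,\tau_{\mathcal B})$-tilting finite.
\item $\A$ has finitely many bricks in each dimension.
\item Every brick of $\A$ has dimension at most $6\dim\A$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem B]{PPW}, condition (1) holds if and only if $\A$ is $\tau$-tilting finite. This is equivalent to (2) by Theorem \ref{A}, and it implies (3) by Theorem \ref{B}. Conversely, (3) confines the walls to finitely many hyperplanes.
\end{proof}

\section{Examples}

In both examples $\K$ has characteristic zero.

\begin{ex}
Let $\A$ be the Jacobian algebra of the quiver $1\to2$, with a loop $x$ at the vertex $2$ and potential $x^{w+1}$. This is the algebra met in the proof of Proposition \ref{rank2}. Let $w\le3$.

A stable module of dimension vector $d$ with both entries non-zero requires $\theta(e_2)<0$, whereas $\theta_d^+(e_2)>0$. So the list $d_1,\dots,d_N$ consists of $e_1$ and $w$ copies of $e_2$. The unfolding is a star with $w$ arms, of type $A_2$, $A_3$ or $D_4$. For $w=3$, the highest root of $D_4$ pushes down to the brick of dimension vector $(2,3)$.

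For $w=4$, the star would be $\widetilde D_4$. Its null root pushes down to $(2,4)$, which is the dimension vector of the family of stable modules found in that proof.
\end{ex}

\begin{ex}
Let $\A$ be the Jacobian algebra of a $2$-cycle $\alpha,\beta$ with potential $(\alpha\beta)^m$, where $m\ge2$. It is a Nakayama algebra whose projectives have length $2m-1$. Its bricks are the two simple modules, of width $1$, and the two modules of length two, of width $m-1$. The unfolding consists of $m+1$ isolated vertices. The fan is cut out by the three lines $e_1^\perp$, $e_2^\perp$ and $(e_1+e_2)^\perp$, and
\[
C_\A=\begin{pmatrix}m&m-1\\m-1&m\end{pmatrix}
=e_1e_1^T+e_2e_2^T+(m-1)(e_1+e_2)(e_1+e_2)^T .
\]
Here some vertices of $Q$ lie over a dimension vector that is not simple. So an unfolding need not come from a covering of the quiver of $\A$.
\end{ex}

\end{document}
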